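# Pairing on Large Clusters in the Peierls-Hubbard Model: When Is It a Finite-Size Effect?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pair-binding energy of two electrons added to a periodic band insulator with weak on-site repulsion $U$. The error bounds are rigorous and uniform in the linear size $L$. A nondegenerate conduction-band minimum gives no pairing. For symmetry-related minima, the sign of one explicit coefficient $b$ decides. If $b>0$, the binding energy behaves as $bU^2/L^d$ in dimensions $d\ge3$, and is a finite-size effect. In one and two dimensions it survives as $L\to\infty$, with leading behavior $b^2U^4/4$ and $\exp(-4\pi/bU^2)$. Examples are a half-filled chain of cubes and gapped graphene. We also find how large a Jahn-Teller distortion must be to remove the pairing.

## 1. Introduction

Electrons added to certain small Hubbard molecules attract one another, and this has been proposed as the pairing mechanism in doped C$_{60}$ [1,2]. If $E(n)$ is the ground state energy with $n$ electrons and $N$ is a closed-shell filling, attraction means that

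$$\Delta E=2E(N+1)-E(N)-E(N+2)\tag{1}$$

is positive. The Hamiltonian is

$$H=\sum_{x,y,\sigma}T_{xy}c^\dagger_{x\sigma}c_{y\sigma}+UV,\qquad V=\sum_xV_x,\quad V_x=n_{x\uparrow}n_{x\downarrow},\tag{2}$$

and a fixed Peierls or Jahn-Teller distortion enters through $T$.

Gammel, Guo, Guo, Ung and Mazumdar [3] diagonalized clusters of 8 to 12 sites. They concluded that pairing at small $U$ needs a degenerate level, that a fixed Jahn-Teller distortion removes it, and that it is a finite-size effect. Later numerical work reaches fullerenes [4,5], but still treats individual molecules. The rigorous no-binding theorem of Ref. 6, reviewed in Ref. 7, concerns the opposite limit $U=\infty$.

For extended systems, attraction at second order goes back to Kohn and Luttinger [8]. The role of pairs without double occupancy was stressed by Cini and coworkers [9], and weakly coupled plaquettes were treated in Ref. 10. Closest to the present work, Crépel, Fu and coworkers [11,12] found bound pairs in doped band insulators with intersite repulsion, using low orders of expansions in the hopping or the interaction. To our knowledge, none of these calculations bounds its remainder uniformly in the volume. Ordinary perturbation bounds cannot do so, since $\|V\|$ grows as $L^d$ while the level spacing shrinks.

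We supply such bounds for band insulators in every dimension, at fixed hopping and for all sufficiently small $U$. In this class the first two conclusions of Ref. 3 become theorems. The third is true for $d\ge3$ and false for $d=1,2$.

## 2. Dimension, Distortion, and Pairing

### Lattices and results

The sites form identical finite cells labelled by $\mathbb Z^d$, and $R_x$ is the cell of $x$. The matrix $T$ is real, symmetric and of finite range. It is invariant under $\mathbb Z^d$ and under a finite abelian group $\mathcal A$, possibly trivial, that permutes the sites of each cell in the same way.

A momentum is a character of $\mathbb Z^d\times\mathcal A$. It consists of a point of $(\mathbb R/2\pi\mathbb Z)^d$ and a discrete label, such as the angular momentum around a tube. Bloch functions are normalized on one cell, and the cluster is the torus of $L^d$ cells. We assume:

**(I)** Two bands of $T$ are separated by a gap $(-\varepsilon_0,\varepsilon_0)$, and $N$ electrons fill the negative levels.

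**(II)** The level $\varepsilon_0$ occurs at finitely many momenta $K_1,\dots,K_r$, the valleys. At $K_i$ it is simple, with Bloch function $\phi_i$, and the band has a positive definite Hessian $A_i$.

For the sharp results the degeneracy must come from symmetry:

**(III)** The lattice symmetries of $T$ that normalize $\mathbb Z^d$ and $\mathcal A$, together with complex conjugation, permute the valleys transitively. The stabilizer of a valley fixes no nonzero tangent vector in momentum space.

Under (III) the $K_i$ are rational multiples of $2\pi$. We call $L$ *admissible* if they are all allowed momenta. If $r=1$, conjugation alone gives (III), and every even $L$ is admissible.

Let $P_\pm$ project on the positive and negative levels. The static susceptibility of the filled bands is

$$\chi(x,y)=2\int_0^\infty G_+(x,y;\tau)\,G_-(x,y;\tau)\,d\tau,\qquad G_\pm(\tau)=P_\pm e^{-\tau|T|}.\tag{3}$$

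Analyticity in momentum gives $|G_\pm|\le Ce^{-c(|x-y|+\tau)}$. The kernels $G_\pm$ on the torus are the periodizations of these.

Let $s=(s_{ij})$ be an array supported on index pairs with one common value of $K_i+K_j$. Put

$$\Phi_s(x,y)=\sum_{ij}s_{ij}\phi_i(x)\phi_j(y),\qquad |s|^2=\sum_{ij}\kappa_{ij}|s_{ij}|^2,$$

where $\kappa_{ij}=\det[(A_i+A_j)/2]^{1/2}$ for $d\le2$ and $\kappa_{ij}=1$ for $d\ge3$. Call $s$ *contact-free* if $\Phi_s(x,x)=0$ for all $x$. The contact-free singlets are the "$W=0$ pairs" of Ref. 9. Define

$$\beta(s)=-\sum_{x\in\text{cell}}\sum_y\chi(x,y)\,\overline{\Phi_s(x,y)}\,\Phi_s(y,x),\qquad b=\max\beta(s).\tag{4}$$

The maximum is over contact-free $s$ with $|s|=1$, and $b=-\infty$ if there are none.

**Theorem 1.** *Assume (I) and (II). There are positive constants $U_0,L_0,c_0,C$, depending only on $T$, such that the following hold for $0<U\le U_0$ and $L\ge L_0$.*

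*(a) $\Delta E\le C\Lambda$, where*

$$\Lambda=\frac{U^2}{L^d}+\begin{cases}U^4,&d=1,\\ e^{-c_0/U^2},&d=2,\\ 0,&d\ge3.\end{cases}$$

*Suppose also that (III) holds and $L$ is admissible.*

*(b) If $b<0$, then $\Delta E<0$. This includes every lattice with a single valley.*

*(c) If $b>0$, then*

$$\Delta E=\begin{cases}\tfrac14b^2U^4\,[1+O(U)],&d=1,\ L\ge L_1(U),\\[4pt] \exp\Big(-\dfrac{4\pi}{bU^2}[1+O(U)]\Big),&d=2,\ L\ge L_1(U),\\[6pt] [\,b+O(U+L^{-1})\,]\,U^2L^{-d},&d\ge3.\end{cases}\tag{5}$$

*Here $L_1(U)$ is finite, and the implied constants depend only on $T$.*

A Jahn-Teller distortion splits the valleys. Let $X$ be real, symmetric, of finite range and invariant under $\mathbb Z^d\times\mathcal A$. Put $X_i=\langle\phi_i,X\phi_i\rangle$, and let $\Delta E(\delta)$ refer to the hopping $T+\delta X$.

**Theorem 2.** *Assume (I)–(III), and $X_1<X_i$ for all $i\ne1$. Allow the constants to depend also on $X$. There is $\delta_0>0$ such that, for $0<U\le U_0$ and admissible $L\ge L_0$,*

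$$\Delta E(\delta)<0\quad\text{for } C\Lambda\le\delta\le\delta_0,\qquad |\Delta E(\delta)-\Delta E(0)|\le C\delta\quad\text{for } 0\le\delta\le\delta_0 .$$

When $b>0$, the critical distortion therefore has exact order $U^4$ on long chains and $U^2/L^d$ for $d\ge3$. The results for holes follow on replacing $T$ by $-T$.

### Two geometries that pair

*Linked cubes.* Take the lattice with two sites per cell and levels $\pm|\zeta(k)|$, where $\zeta(k)=t_0+t\sum_{j=1}^de^{ik_j}$. For $d=1,2,3$ this is a bond-alternated chain, honeycomb or diamond lattice. Form its Cartesian product with a square of hopping $t_\perp$, and let $t_\perp>t_0>dt>0$. Each cell is a cube. For $d=1$ the system is a Peierls-dimerized stack of squares.

Let $\mathcal A=\mathbb Z_2^2$ be generated by the two reflections that exchange opposite edges of the square. The levels are $\lambda\pm|\zeta(k)|$ with $\lambda=-2t_\perp,0,0,2t_\perp$. Thus (I) holds at half filling with $\varepsilon_0=t_0-dt$. There are two valleys, at $k=(\pi,\dots,\pi)$ with the two $\lambda=0$ labels. A diagonal reflection exchanges them and conjugation fixes each, so (III) holds. Their Hessian has entries $t\delta_{jl}+t^2/\varepsilon_0$ and determinant $t^dt_0/\varepsilon_0$.

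Both Bloch functions take the values $\pm8^{-1/2}$, and $\phi_2=\psi\phi_1$, where $\psi=\pm1$ alternates around each square. The contact-free pairs are

$$(\phi_1\otimes\phi_1-\phi_2\otimes\phi_2)/\sqrt2,\qquad(\phi_1\otimes\phi_2-\phi_2\otimes\phi_1)/\sqrt2 .$$

Both have $|\Phi|^2=(1-\psi_x\psi_y)/64$. Since $P_+P_-=0$, we have $\sum_y\chi(x,y)=0$. Multiplication by $\psi$ connects filled and empty states only through $\lambda=-2t_\perp\to2t_\perp$. There are two such transitions per cell, each with unit matrix element, so

$$\sum_{x\in\text{cell}}\sum_y\chi(x,y)\psi_x\psi_y=\frac{2\cdot2}{4t_\perp}.$$

Hence $\beta=1/(64t_\perp)$ for the singlet and $\beta=-1/(64t_\perp)$ for the triplet. So $b>0$ in every dimension. For all sufficiently long even chains,

$$\Delta E=\frac{(t_0-t)\,U^4}{2^{14}\,t_\perp^2\,t\,t_0}\,[1+O(U)].\tag{6}$$

The rectangular distortion of the squares satisfies the hypothesis of Theorem 2.

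*Gapped graphene.* Take the half-filled honeycomb lattice with uniform hopping and site energies $\pm\mu$. The levels are $\pm E_k$, with $E_k=(\mu^2+|\zeta(k)|^2)^{1/2}$ and $t_0=t$. The valleys $\pm K$ are fixed by the threefold rotation and exchanged by conjugation. Their Bloch functions are plane waves on one sublattice, and the only contact-free pair is the intervalley triplet. With $w_\pm(k)=(1\pm\mu/E_k)/2$ and $k'=k+2K$, Eq. (4) gives

$$\beta=2\int\frac{d^2k}{(2\pi)^2}\,w_+(k)\left[\frac{w_-(k)}{2E_k}-\frac{w_-(k')}{E_k+E_{k'}}\right].$$

The integrand is dominated by the integrable function $C/|\zeta(k)|$. Letting $\mu\to0$ and symmetrizing,

$$\beta\to\int\frac{d^2k}{(2\pi)^2}\,\frac{(E_k-E_{k'})^2}{8E_kE_{k'}(E_k+E_{k'})}\bigg|_{\mu=0}>0 .$$

For each sufficiently small fixed $\mu>0$, arbitrarily weak on-site repulsion therefore binds two electrons on the infinite lattice.

### Dressing the closed shell

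We now prove the theorems. The constants $C,c>0$ are independent of $U$ and $L$.

Fix $0<\eta<\varepsilon_0/8$ so that every other positive level at each $K_i$ exceeds $\varepsilon_0+5\eta$. Let $\mathcal N_i=\{K_i+p:\ p\cdot A_ip\le\rho^2\}$ and $\mathcal N=\bigcup_i\mathcal N_i$. Take $\rho$ small enough that:

- On $\mathcal N_i$ the lowest positive level $\varepsilon(k)$ is below $\varepsilon_0+\eta/2$ and has Hessian greater than $A_i/2$. The other positive levels there exceed $\varepsilon_0+5\eta$.
- The $\mathcal N_i$ are disjoint, and $\mathcal N_i+\mathcal N_j$ meets $\mathcal N_l+\mathcal N_m$ only if $K_i+K_j=K_l+K_m$.

Choose smooth Bloch functions $\phi_k$ on $\mathcal N$ with $\phi_{K_i}=\phi_i$. All positive levels other than $\varepsilon(k)$, $k\in\mathcal N$, exceed $\varepsilon_0+\eta'$ for some $\eta'\in(0,\eta)$.

Introduce the canonical fermions

$$a_{x\sigma}=\sum_y\big[P_+(x,y)c_{y\sigma}+P_-(x,y)c^\dagger_{y\sigma}\big].$$

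Their vacuum $\Omega$ is the closed shell. The free excitation energy is $H_0=\sum|T|_{xy}a^\dagger_{x\sigma}a_{y\sigma}\ge\varepsilon_0\sum a^\dagger_{x\sigma} a_{x\sigma}$. Supports will refer to these operators. Then $\Omega$ is a product state and $H$ has exponentially decaying interactions.

Call $O$ *localized at $x$ with size $\alpha$* if $O=\sum_{R\ge0}O^R$, where $O^R$ has the parity of $O$, is supported within distance $R$ of $x$, and obeys $\|O^R\|\le C_\ell\,\alpha(1+R)^{-\ell}$ for every $\ell$. We use two standard consequences of the fermionic Lieb-Robinson bound [13,14].

**(L1)** Let $J=\sum_yJ_y$, with $J_y$ even and localized at $y$ with size 1. Commutation with $J$ preserves localization and size. For even $O$, so does unitary evolution over a time at most 1 with a time-dependent generator of this type.

**(L2)** For even $O$, the map $O\mapsto O(t)=e^{iHt}Oe^{-iHt}$ preserves localization and size, with constants $C_\ell$ growing at most polynomially in $t$.

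The next lemma uses the spectral flow [15,16] and a relative bound in the manner of Ref. 17. Stability of the free-fermion gap is known [18,19], and dressed one-particle states for weakly coupled spins were constructed in Ref. 20. We need a single unitary that dresses the vacuum and the low one-electron states together.

**Lemma 1.** *For small $U$ and large $L$ there is a unitary $S$, commuting with the symmetries of $H$, such that*

$$S^\dagger HS=E(N)+H_0+Y,\qquad Y=\sum_xY_x,\qquad \pm Y\le CUH_0 .\tag{7}$$

*Each $Y_x$ is Hermitian and even, annihilates $\Omega$, and vanishes at $U=0$. Its first three $U$-derivatives are localized at $x$ with size 1.*

*For allowed $k\in\mathcal N$, the free one-electron state $|k\sigma\rangle$ is an exact eigenvector of $H_0+Y$. Its eigenvalue $\varepsilon_U(k)$ extends to $\mathcal N$ with $\|\varepsilon_U-\varepsilon\|_{C^2}\le CU$, and*

$$\varepsilon_*:=E(N+1)-E(N)=\min_{k\in\mathcal N\ \rm allowed}\varepsilon_U(k).$$

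*Proof.* Choose a smooth even function $\vartheta(\lambda)=\int w(t)e^{i\lambda t}dt$ that equals 1 for $|\lambda|\le\eta$ and 0 for $|\lambda|\ge2\eta$. At coupling $u$ define

$$\mathcal J_u(O)=\int w(t)\,O(t)\,dt,\qquad\mathcal I_u(O)=i\int dt\,w(t)\int_0^tO(t')\,dt'.$$

These maps multiply a matrix element with energy transfer $\lambda$ by $\vartheta(\lambda)$ and $(\vartheta(\lambda)-1)/\lambda$, respectively. Solve $\partial_uS=\mathcal I_u(V)S$ with $S(0)=1$. Since $[H,\mathcal I_u(V)]=\mathcal J_u(V)-V$,

$$\partial_u(S^\dagger HS)=S^\dagger\mathcal J_u(V)S.$$

By first-order perturbation theory, $S$ transports any eigenvector whose eigenvalue remains simple and isolated by $2\eta$ within its symmetry sector.

At $u=0$, the state $\Omega$ is isolated by more than $4\eta$ in Fock space. So is $|k\sigma\rangle$ in its sector of particle number, momentum and spin. Suppose all these gaps remain at least $2\eta$ for $0\le u\le U$. Then $\Omega$ and $|k\sigma\rangle$ are eigenvectors of $S^\dagger HS$. Moreover $\Omega$ is an eigenvector of each $S^\dagger\mathcal J_u(V_x)S$, because the filter removes all transitions out of the ground state. Set

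$$Y_x=\int_0^U\Big[S^\dagger\mathcal J_u(V_x)S-\big\langle S^\dagger\mathcal J_u(V_x)S\big\rangle_\Omega\Big]du .$$

Localization of $Y_x$ and its derivatives follows from (L1), (L2), Duhamel's formula and the rapid decay of $w$.

Let $Y_{x,R}$ be the partial expectation of $Y_x$ in the vacuum of the sites farther than $R$ from $x$, and put $Y_{x,-1}=0$. The difference $Y_{x,R}-Y_{x,R-1}$ is Hermitian, is supported in the ball of radius $R$, and annihilates the vacuum of that ball. Therefore

$$\pm(Y_{x,R}-Y_{x,R-1})\le C_\ell\,U(1+R)^{-\ell}\sum_{|y-x|\le R,\ \sigma}a^\dagger_{y\sigma}a_{y\sigma}.$$

Summing over $R$ and $x$ gives the inequality in (7). By the min-max principle, all the gaps in question are then at least $4\eta-CU$. Continuity in $U$ shows that the supposition holds up to some $U_0$ independent of $L$.

Since $Y_x\Omega=0$, the kernel $\langle a_yYa^\dagger_{y'}\rangle_\Omega$ is bounded by $C_\ell U(1+|y-y'|)^{-\ell}$. Its Fourier series gives the extension of $\varepsilon_U$. On the complement of the states $|k\sigma\rangle$ in the $(N+1)$-electron sector, (7) gives $H_0+Y\ge(1-CU)(\varepsilon_0+\eta')$. The minimum of $\varepsilon_U$ over allowed momenta is at most $\varepsilon_0+CU+CL^{-2}$, which is lower. ∎

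Under (III) we average the extension over the symmetry group, which leaves its values at allowed momenta unchanged. It then has the same value and zero gradient at all valleys. For admissible $L$ this gives

$$\varepsilon_U(K_i+p)-\varepsilon_*=\tfrac12\,p\cdot A_ip\,[1+O(U+|p|)]\ge c|p|^2 .\tag{8}$$

### Reduction to two electrons

By spin symmetry, $E(N+2)$ is attained at $S_z=0$. Write $|F\rangle=\sum F(x,y)a^\dagger_{x\uparrow}a^\dagger_{y\downarrow}\Omega$. Let $\mathcal P$ be spanned by the functions $\phi_k\otimes\phi_{k'}$ with allowed $k,k'\in\mathcal N$. On $\mathcal P$, let $\omega(F)\ge0$ be the quadratic form of multiplication by $\varepsilon_U(k)+\varepsilon_U(k')-2\varepsilon_*$. For any $F$ put

$$D(F)=\sum_x|F(x,x)|^2,\qquad\|F\|_*^2=\sum_{x,y}\frac{|F(x,y)|^2}{(1+|x-y|)^{d+3}},$$

$$\mathcal VF=\sum_{x,y}F(x,y)\,O_{xy}\Omega,\qquad O_{xy}=\{[Y,a^\dagger_{x\uparrow}],a^\dagger_{y\downarrow}\}.$$

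Commuting $Y$ through the two creation operators and using Lemma 1 gives the exact identity

$$(H_0+Y)|F\rangle=\big|[\varepsilon_U(k)+\varepsilon_U(k')]F\big\rangle+\mathcal VF,\qquad F\in\mathcal P.\tag{9}$$

Call a form *short-ranged* if its kernel is bounded by $C_\ell(1+\operatorname{diam}\{x,y,x',y'\})^{-\ell}$ for every $\ell$. By Schur's test, such a form is bounded by $C\|F\|_*^2$.

**Lemma 2.** *One has $\mathcal V=U\mathcal V_1+U^2\mathcal V_2+U^3\mathcal V_3(U)$, where the forms $\langle F|\mathcal V_nF\rangle$ and $\|\mathcal V_nF\|^2$ are short-ranged. For $z\ge0$, the inequality $\Delta E<z$ is equivalent to positive definiteness on $\mathcal P$ of a momentum-conserving form*

$$\mathcal E_z(F)=\omega(F)+z\|F\|^2+\langle F|\mathcal VF\rangle-\theta_z(F),\qquad0\le\theta_z(F)\le C\|\mathcal VF\|^2.\tag{10}$$

*Proof.* Expand $Y$ by Taylor's formula. Each coefficient, and the remainder, annihilates $\Omega$. For each of them the corresponding $O_{xy}$ is even and localized at $x$, with size decreasing faster than any power of $|x-y|$. It also has zero vacuum expectation. Because $\Omega$ is a product state, $\langle O_{x'y'}\Omega|O_{xy}\Omega\rangle$ decays rapidly in $|x-x'|$ as well. The amplitude for $O_{xy}\Omega$ to contain a particle far from $x$ decays in the same way. This proves the first claim.

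In the $(N+2)$-electron sector with $S_z=0$, the lowest eigenvalue of $H_0+Y-2\varepsilon_*+z$ is $z-\Delta E$. On the complement of $\mathcal P$ we have $H_0\ge2\varepsilon_0+\eta'$. By (7), the block of $H_0+Y-2\varepsilon_*+z$ on that complement is at least $\eta'/2$. Taking the Schur complement and using (9) gives (10). ∎

For admissible $L$, put $F_s=L^{-d/2}\Phi_s$.

**Lemma 3.** *For $F\in\mathcal P$, $\langle F|\mathcal V_1F\rangle=D(F)$. If $L$ is admissible and $s$ is contact-free, then*

$$\mathcal V_1F_s=0,\qquad\langle F_s|\mathcal V_2F_s\rangle=-\beta(s)+O(e^{-cL})|s|^2 .$$

*Proof.* The first-order part of $Y$ is $\mathcal J_0(V)-\langle V\rangle_\Omega$. On $\mathcal P$, the filter removes the creation of electron-hole pairs. It also removes the interband elements of the Hartree potential $\nu_x=P_-(x,x)$, whose diagonal elements are already contained in $\varepsilon_U$. What remains in $\mathcal V_1$ is the on-site interaction of the two added electrons, multiplied by $\vartheta$ of the energy transfer. Within $\mathcal P$ that factor is 1. This proves both statements about $\mathcal V_1$.

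For the second order, fix $L$ and write $S=\exp(U\Sigma_1+U^2\Sigma_2+\cdots)$, with $\Sigma_1=\mathcal I_0(V)$. The $U^2$ coefficient of $S^\dagger HS$ is

$$[H_0,\Sigma_2]+[V,\Sigma_1]+\tfrac12[[H_0,\Sigma_1],\Sigma_1].$$

Let $\Psi$ be $\Omega$, a valley electron, or a contact-free pair $|F\rangle$. Every component of $V\Psi$ has energy transfer either zero or greater than $2\eta$. Thus $\Sigma_1\Psi=-\mathcal RV\Psi$, where $\mathcal R$ is the reduced resolvent of $H_0$ at the energy of $\Psi$. The expectation of the coefficient above is then $-\langle\Psi|V\mathcal RV|\Psi\rangle$. By (9), $\langle F|\mathcal V_2F\rangle$ equals this expression with its vacuum and one-electron parts subtracted.

Classify the intermediate states by their number of electron-hole pairs, and represent the denominator as $\int_0^\infty e^{-\tau(H_0-2\varepsilon_0)}d\tau$.

*No pair.* Since $F(x,x)=0$, only the Hartree potential acts. It gives one-electron terms.

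*Two pairs.* Both are created at one site. The only contraction involving both added electrons contains $\overline{F(x,x)}F(y,y)$, which vanishes.

*One spin-up pair.* The pair is created at $x$ with amplitude $n_{x\downarrow}$ and removed at $y$. The direct contraction leaves the added spin-up electron as a spectator, so it gives vacuum and one-electron terms. With $1_x$ the unit vector at $x$, the exchange contraction contributes

$$\sum_{x,y}\int_0^\infty d\tau\;G_-(x,y;\tau)\,\Big\langle\nu_yF(x,\cdot)+F(x,y)1_y,\ G_+(\tau)\big[\nu_xF(y,\cdot)+F(y,x)1_x\big]\Big\rangle .$$

The $\nu\nu$ term is a one-electron term. The mixed terms vanish, because $G_+(\tau)F(x,\cdot)=e^{-\tau\varepsilon_0}F(x,\cdot)$ and $F(x,x)=0$. The last term is $\frac12\sum\chi(x,y)\overline{F(x,y)}F(y,x)$, with the torus susceptibility.

A spin-down pair contributes the same amount. Replacing the torus kernels by the infinite ones costs $O(e^{-cL})|s|^2$. ∎

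In particular, Lemmas 2 and 3 imply

$$\mathcal E_z(F)\ge\omega(F)+z\|F\|^2+UD(F)-CU^2\|F\|_*^2 .\tag{11}$$

From now on $F$ has a fixed total momentum $Q$:

$$F=L^{-d}\sum_kf(k)\,\phi_k\otimes\phi_{Q-k},\qquad\|F\|^2=\sum_k|f(k)|^2 .$$

### Proof of Theorem 1

*(a)* We have $|F(x,y)|\le L^{-d}\sum|f|$. For $0<z\le1$, the Cauchy-Schwarz inequality gives

$$\|F\|_*^2\le\frac C{L^d}\sum_{k\in\mathcal N}\frac{\omega(F)+z\|F\|^2}{\varepsilon_U(k)-\varepsilon_*+z}\le C\,\Gamma(z)\big[\omega(F)+z\|F\|^2\big],\tag{12}$$

where

$$\Gamma(z)=\frac1{L^dz}+\begin{cases}z^{-1/2},&d=1,\\ \log(2/z),&d=2,\\ 1,&d\ge3.\end{cases}$$

For the second inequality, note that $\varepsilon_U$ is uniformly convex on $\mathcal N_i$, with an interior minimum at some $K_i'$. Also $\varepsilon_*\le\varepsilon_U(K'_i)+CL^{-2}$. Hence $\varepsilon_U(k)-\varepsilon_*\ge c|k-K_i'|^2$ except at boundedly many allowed momenta within $C/L$ of $K_i'$. Each exception contributes at most $1/(L^dz)$. The remaining sum is bounded by $C\int d^dp/(p^2+z)$ over a fixed ball.

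By (11) and (12), $\mathcal E_z$ is positive definite once $CU^2\Gamma(z)<1$. This holds at $z=C'\Lambda$ if $C'$ is large and $c_0$ is small.

*(b)* All pairs of valleys that occur in $F$ have the same $K_i+K_j$. Write $k=K_i+p$, $Q-k=K_j+p'$ and $q=p+p'$, and set

$$s_{ij}=L^{-d/2}\sum_{k\in\mathcal N_i,\ Q-k\in\mathcal N_j}f(k).$$

Smoothness of the Bloch functions gives

$$|F(x,y)-e^{iq\cdot R_x}F_s(x,y)|\le C(1+|x-y|)\,L^{-d}\sum_k(|p|+|p'|)|f(k)|.$$

There are at most $CL^d$ terms. Writing $\omega=\omega(F)$, we obtain from (8) and Cauchy-Schwarz

$$\|F-e^{iq\cdot R_x}F_s\|_*+|q|\,|s|\le C\omega^{1/2}.$$

The phase does not affect $D$, and it changes a short-ranged form $B$ by at most $C|q||s|^2$. Consequently

$$\begin{gathered}\|F\|_*^2\le C(|s|^2+\omega),\qquad|D(F)^{1/2}-D(F_s)^{1/2}|\le C\omega^{1/2},\\ |B(F)-B(F_s)|\le C(|s|\,\omega^{1/2}+\omega).\end{gathered}\tag{13}$$

Split $s=s_0+s_1$ orthogonally, with $s_0$ its projection on the contact-free arrays. Then $D(F_s)\ge c|s_1|^2$. By Lemma 3,

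$$\|\mathcal V_1F_s\|^2\le C|s_1|^2,\qquad\langle F_s|\mathcal V_2F_s\rangle=-\beta(s_0)+O(|s||s_1|+e^{-cL}|s|^2).$$

Insert these estimates and (13) into (10). The cross terms are absorbed using

$$U^2|s|\,\omega^{1/2}\le U\omega+U^3|s|^2,\qquad CU^2|s||s_1|\le\tfrac14cU|s_1|^2+C'U^3|s|^2 .$$

With $\epsilon=U+L^{-1}$, the result is

$$\mathcal E_z(F)\ge(1-CU)\,\omega+z\|F\|^2+cU|s_1|^2-U^2\beta(s_0)-CU^2\epsilon|s|^2 .\tag{14}$$

If $s_1=0$, then $D(F)\le C\omega$. Since $\theta_z\ge0$, we then also have

$$\mathcal E_z(F)\le(1+CU)\,\omega+z\|F\|^2-U^2\beta(s)+CU^2\epsilon|s|^2 .\tag{15}$$

For $b<0$, (14) yields $\mathcal E_0\ge\frac12\omega+cU^2|s|^2$. If $\omega=0$, then $f$ is supported on the valleys and is determined by $s$. Hence $\mathcal E_0$ is positive definite and $\Delta E<0$. For a single valley, $\Phi_s(x,x)=s_{11}\phi_1(x)^2$, so $b=-\infty$.

*(c)* Define

$$\Pi_{ij}(z)=L^{-d}\sum_{k\in\mathcal N_i,\ Q-k\in\mathcal N_j}\frac1{\varepsilon_U(k)+\varepsilon_U(Q-k)-2\varepsilon_*+z}.$$

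By Cauchy-Schwarz,

$$\omega+z\|F\|^2\ge\sum_{ij}|s_{ij}|^2/\Pi_{ij}(z).\tag{16}$$

At $q=0$, equality is attained for any prescribed $s$ by taking $f$ proportional to the summand of $\Pi_{ij}$ for each pair of valleys. Put

$$g(z)=\frac1{2\sqrt z}\ \ (d=1),\qquad g(z)=\frac{\log(1/z)}{4\pi}\ \ (d=2),\qquad g(z)=\frac1{L^dz}\ \ (d\ge3).$$

Consider those $z$ with $\frac12\le bU^2g(z)\le2$. We claim that

$$\kappa_{ij}\Pi_{ij}\le(1+CU)\,g\ \text{ for all }q,\qquad\kappa_{ij}\Pi_{ij}\ge(1-CU)\,g\ \text{ for }q=0.\tag{17}$$

For $d\ge3$, the term $p=0$ is at most $g(z)$, with equality at $q=0$. By (8), the other terms sum to $O(1)$. Since $g$ is of order $U^{-2}$, this proves (17).

For $d\le2$, let $\omega_0=\frac12p\cdot A_ip+\frac12(q-p)\cdot A_j(q-p)$. By (8), the summand is

$$\frac{1+O(U)}{\omega_0+z}+O\big((\omega_0+z)^{-1/2}\big).$$

Completing the square gives $\omega_0\ge(p-p_q)\cdot\bar A(p-p_q)$, where $\bar A=(A_i+A_j)/2$. At $q=0$ equality holds and $p_0=0$. For $L\ge L_1(U)\ge1/U$, the sums may be replaced by integrals with error at most 1, uniformly in $q$ and in the stated range of $z$. Over any fixed ball about the origin,

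$$\int\frac{d^dp}{(2\pi)^d}\,\frac1{p\cdot\bar Ap+z}=\frac{g(z)}{\kappa_{ij}}+O(1).$$

The integral of $(p\cdot\bar Ap+z)^{-1/2}$ is $O(\log U^{-1})$ for $d=1$ and $O(1)$ for $d=2$. Both are $O(Ug)$, which proves (17).

By (14), (16) and (17), $\mathcal E_z$ is positive definite when $1/g(z)=U^2(b+C'\epsilon)$ with $C'$ large. When $1/g(z)=U^2(b-C'\epsilon)$, take $q=0$, a maximizer $s$ of (4), and equality in (16). Then (15) gives $\mathcal E_z(F)<0$. By Lemma 2, $\Delta E$ lies between these two values of $z$. This is (5). ∎

### Proof of Theorem 2

The inequalities that define $\eta$, $\mathcal N$ and $\eta'$ are strict. Therefore Lemmas 1 and 2, the first statement of Lemma 3, and (11) hold uniformly for $T+\delta X$ with $\delta$ small. We use the operators $a$, the vacuum and the unitary $S$ of the distorted lattice.

Let $\hat X$ be the second quantization of $X$. By (L1), $S^\dagger\hat XS-\hat X$ is a sum of terms $O_x$ localized with size $U$. The connected one-electron kernel of $O_x$ is

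$$\langle a_y[O_x,a^\dagger_{y'}]\rangle_\Omega=\langle[a_y,O_x]a^\dagger_{y'}\rangle_\Omega ,$$

which decays rapidly in both $|y-x|$ and $|y'-x|$. The Hellmann-Feynman formula thus gives

$$\partial_\delta\,\varepsilon_U(K_i+p)=X_i+O(U+\delta+|p|).$$

Integrate from $\delta=0$ and use (8). For $i\ne1$,

$$\varepsilon_U(K_i+p)-\varepsilon_U(K_1)\ge c(|p|^2+\delta).$$

The valley $-K_1$ has the same expectation of $X$ as $K_1$, so $-K_1=K_1$. On $\mathcal N_1$ the function $\varepsilon_U$ may therefore be taken even in $p$, and it is uniformly convex. It follows that $\varepsilon_*=\varepsilon_U(K_1)$ and $\varepsilon_U(K_1+p)-\varepsilon_*\ge c|p|^2$.

Write $F=F_1+F'$, where $F_1$ is the part with both momenta in $\mathcal N_1$. The argument for (12) gives $\|F'\|_*^2\le C\Gamma(\delta)\,\omega(F')$. The argument for (13), applied to one valley, gives $\|F_1\|_*^2\le C[D(F_1)+\omega(F_1)]$. Since $D(F_1)\le2D(F)+2\|F'\|_*^2$,

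$$\|F\|_*^2\le CD(F)+C\,\Gamma(\delta)\,\omega(F).$$

For $\delta\ge C'\Lambda$, (11) now gives $\mathcal E_0\ge\frac12(\omega+UD)$. This is positive definite, so $\Delta E(\delta)<0$.

Finally, let $m=1,2$. For almost every $\delta$, the derivative of $E(N+m)-E(N)$ is a difference of two eigenstate expectations of $\hat X$. In such expectations $\hat X$ may be replaced by $\mathcal J_U(\hat X)$. After its vacuum expectation is subtracted, $S^\dagger\mathcal J_U(\hat X)S$ is a sum of localized Hermitian terms that annihilate $\Omega$. As in Lemma 1, it lies between $-CH_0$ and $CH_0$. By (7), $\langle H_0\rangle\le C$ in the transformed $(N+m)$-electron ground state. Hence $|\partial_\delta\Delta E|\le C$. ∎

## 3. Conclusions

For band insulators at small $U$, the link between pairing and degeneracy found in Ref. 3 holds for arbitrarily large clusters, even when $U$ far exceeds the level spacing. A single valley does not pair. Symmetry-related valleys pair when $b>0$ and do not when $b<0$. A Jahn-Teller splitting removes the pairing, and the splitting required is much smaller than $U$.

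Whether the pairing is a finite-size effect depends on the dimension. Valley degeneracy survives in the infinite lattice, and so does the short-ranged attraction of order $U^2$. For $d\ge3$ this attraction is too weak to bind, and leaves only a shift proportional to the inverse volume. For $d\le2$ it binds, as a weak potential well does [21]. The chain of cubes and gapped graphene are thus infinite systems in which on-site repulsion alone pairs electrons, however weak it is.

The threshold $U_0$ depends on the band structure, and we have not estimated it. For a three-dimensional molecular crystal satisfying (I) and (II), Theorem 1 shows that a bulk bound pair requires $U$ above a nonzero threshold. It does not decide whether solid C$_{60}$ exceeds that threshold. We have not treated the borderline case $b=0$, gapless lattices such as the uniform square lattice, large $U$, or distortions that relax with the filling. The results concern two added electrons and do not establish superconductivity at finite density.
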